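# Wave interactions in kicked media - how chaos turns localization into diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodically kicked lattices can localize linear waves, and simulations indicate that wave interactions release them. We prove this for typical wave packets of the strongly nonlinear kicked rotor map, in any dimension $D$, for any power of the nonlinearity and for arbitrary on-site phases. As the nonlinearity $\beta$ grows, the deterministic dynamics approaches one with fresh random phases at every kick. The packet spreads with a Gaussian profile and second moment $m_2\simeq Dk^2t/2$. This law holds up to times $\exp(c\sqrt{\log\beta})$ at every fixed kick strength $k\ne0$, and up to a power of $\beta$ for weak kicks.

---

Localization of a linear wave is an interference effect, and it depends on the coherence of phases. Bodyfelt *et al.* [2011] reviewed four localizing media: disordered chains, Wannier-Stark ladders, Aubry-André chains and the quantum kicked rotor. They concluded that wave interactions release a packet in all four. Their argument has three links: nonlinearity produces chaos, chaos randomizes the phases, and random phases let the packet spread. The randomization is an assumption, supported by simulations. For the rotor, later simulations found a second moment growing as $t^{1/2}$ and then as $t^{1/3}$, as in disordered chains [Gligorić *et al.*, 2011].

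Rigorous work has mostly gone in the opposite direction. Weak nonlinearity leaves a packet localized for long times [Wang & Zhang, 2009; Mi *et al.*, 2026]. In certain disordered anharmonic chains the peak decays more slowly than any power of time [De Roeck *et al.*, 2025]. We know of no published proof, for any of the four media, that nonlinearity makes a typical packet spread. The closest results concern the standard map at large parameter, where mixing and diffusion are known over finite times [Blumenthal, 2017; Blumenthal *et al.*, 2018], and positive entropy was obtained recently [OpenAI, 2026; Slijepčević, 2026]. That map has one degree of freedom, while a spreading packet involves ever more of them.

Here we prove all three links for the nonlinear kicked rotor. Section 1 treats linear waves with static and with random phases. The theorems are stated in Sec. 2.2 and proved in Secs. 2.3-2.5. The main new tool is a nondegeneracy estimate for kicks acting on many sites at once (Sec. 2.4). Section 2.6 passes to the Gross-Pitaevskii rotor.

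The results cover a finite time window which diverges with $\beta$, and randomness enters only through a weak perturbation of the initial state. Within that window the spreading exponent is $1$. We do not derive the subdiffusive exponents expected at later times.

## 1. Linear Waves in Kicked Media

### 1.1. Static phases - localization

A linear kicked medium on $\mathbb Z^D$ evolves by $A(t+1)=Ke^{i\omega}A(t)$. Here $e^{i\omega}$ multiplies $A_m$ by $e^{i\omega_m}$, and $K$ is the unitary kick
$$
(KA)_n=\sum_mK_{n-m}A_m,\qquad K_n=\prod_{\alpha=1}^D(-i)^{n_\alpha}J_{n_\alpha}(k). \tag{1}
$$
In angle space $K$ multiplies by $\exp(-ik\sum_\alpha\cos\theta_\alpha)$. The choice $\omega_m=-\tau|m|^2/2$ gives the rotor with period $\tau$. Random, linear and quasiperiodic $\omega_m$ give kicked versions of the other three media.

For $D=1$, localization of the rotor was explained by Fishman *et al.* [1982], and proved for weak kicks and most parameter values by Bourgain [2002]. For $\omega_m=\tau m$ with $\tau\notin2\pi\mathbb Z$ it is elementary at every $k$. The changes of the position operator form a geometric sum, of norm at most $|k/\sin(\tau/2)|$.

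We describe a packet by its distribution $z_m=|A_m|^2/\|A\|^2$, its centre $\bar m=\sum mz_m$, its second moment $m_2=\sum|m-\bar m|^2z_m$ and its participation number $P=1/\sum z_m^2$.

Throughout, $k\neq0$ is either fixed or tends to zero. We use $K_{-n}=K_n$ and $|J_n(k)|\le(|k|/2)^{|n|}/|n|!$. The power series of $J_n$ also gives an $n_0$, equal to $0$ for small $k$, with
$$
0<|J_{n+1}|\le\tfrac12|J_n|\quad(n\ge n_0),\qquad |J_{n_0}|\ge c,\qquad |J_{n_0+1}|\ge c|k|. \tag{2}
$$
Finally, $K^*m_\alpha K=m_\alpha+kS_\alpha$, where $S_\alpha$ is a nearest-neighbor operator of norm $1$. Iterating this identity and its square shows that, whatever phases are applied between the kicks,
$$
\sum_m|m|^4|A_m(t)|^2\le C(1+t)^4, \tag{3}
$$
provided the norm and the fourth moment are bounded at $t=0$.

### 1.2. Random phases - diffusion

Now let
$$
\tilde A(t+1)=Ke^{i\xi(t)}\tilde A(t), \tag{4}
$$
with independent uniform phases $\xi_m(t)$. Noisy models of this kind are well known to diffuse [Ott *et al.*, 1984; Saul *et al.*, 1992]. We need a statement about individual realizations, uniform for small $k$. Write $\ell^2=k^2t/2$.

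**Proposition 1.** *Let $\tilde z(0)$ have a bounded fourth moment, and let $\ell\to\infty$. Then*

*(a) $\mathbb E\sum_m\tilde z_m(t)^2\le C\ell^{-D}$;*

*(b) in probability, $\sum_m\tilde z_m(t)\delta_{m/\ell}$ converges weakly to the standard Gaussian measure, and $\tilde m_2(t)/\ell^2\to D$.*

*Proof.* (a) Averaging over one set of phases shows that $G_t(j,l)=\mathbb E\,\tilde z_j(t)\tilde z_l(t)$ obeys
$$
G_{t+1}(m,n)=\sum_{j,l}\frac{Q(m,n;j,l)}{\mu(l-j)}G_t(j,l),\qquad Q=\tfrac12|K_{m-j}K_{n-l}+K_{m-l}K_{n-j}|^2,
$$
where $\mu(r)=1+\delta_{r0}$. The kernel $\pi(r,r')=\sum_jQ(0,r;j,j+r')$ is symmetric, and unitarity gives $\sum_{r'}\pi(r,r')=\mu(r)$. Hence $\mathcal P(r,r')=\pi(r,r')/\mu(r)$ is a Markov kernel, self-adjoint on $\ell^2(\mu)$. It evolves the function $u_t(r)=\sum_jG_t(j,j+r)/\mu(r)$, which has norm $1$ in $\ell^1(\mu)$.

Choose signs $s_\alpha$ with $s_\alpha r_\alpha\ge0$, and vectors $n,n'\in\{n_0,n_0+1\}^D$. Take $j=-sn$ and $l=r+sn'$, with componentwise products. For $r\neq0$, Eq. (2) makes the second term in $Q(0,r;j,l)$ at most a quarter of the first. For $r=0$ the two terms are equal. Therefore
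$$
\pi\big(r,r+s(n+n')\big)\ge\tfrac14\prod_\alpha J_{n_\alpha}^2J_{n'_\alpha}^2 .
$$
Any two neighboring sites can be written as $r$ and $r+s_\alpha e_\alpha$ with a common sign vector $s$. They are connected to $r+2n_0s+s_\alpha e_\alpha$ with weights at least $ck^2$ and $c$. Thus $\mathcal P^2$ connects neighbors with weight at least $ck^2$, and
$$
\|u\|_2^2-\|\mathcal Pu\|_2^2\ge ck^2\|\nabla u\|_2^2 .
$$
We conclude by the method of Nash [1958]. His inequality $\|u\|_2^{2+4/D}\le C\|\nabla u\|_2^2\|u\|_1^{4/D}$ gives $\|\mathcal P^t\|_{1\to2}^2\le C(1+k^2t)^{-D/2}$. By self-adjointness, $\|\mathcal P^t\|_{1\to\infty}$ obeys the same bound. Since $\mathbb E\sum\tilde z_m^2=2u_t(0)$, this proves (a).

(b) Put $\hat z_t=\sum_me^{i\vartheta\cdot m}\tilde z_m(t)$. The matrix $M=K^*e^{i\vartheta\cdot m}K$ is unitary, with diagonal entries $e^{i\vartheta\cdot j}\Lambda$, where
$$
\Lambda=\prod_\alpha J_0\big(2k\sin(\vartheta_\alpha/2)\big).
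$$
Given the past, $\hat z_{t+1}$ has mean $\Lambda\hat z_t$ and variance
$$
\sum_{j\ne l}|M_{jl}|^2\tilde z_j\tilde z_l\le(1-\Lambda^2)\sum_j\tilde z_j^2\le\tfrac12k^2|\vartheta|^2\sum_j\tilde z_j^2 .
$$
For $\vartheta=v/\ell$ with $v$ fixed, the bound just proved gives $\mathbb E|\hat z_t-\Lambda^t\hat z_0|^2\le C|v|^2/\ell$. Also $\Lambda^t\hat z_0\to e^{-|v|^2/2}$. This is the weak convergence.

The mean profile performs a random walk with step law $|K_n|^2$, so $\mathbb E\sum|m/\ell|^2\tilde z_m\to D$. As $D$ is the second moment of the limit, the expected tails of this sum are uniformly small. Hence the first and second moments converge in probability too. ∎

## 2. Nonlinear Waves: From Chaos to Diffusion

### 2.1. Basic model

We study the deterministic map
$$
A_n(t+1)=\sum_mK_{n-m}\,e^{i\omega_m+i\beta|A_m(t)|^\sigma}A_m(t),\qquad\sigma>0, \tag{5}
$$
with arbitrary real $\omega_m$. For $D=1$, $\sigma=2$ and quadratic phases it is the nonlinear rotor of Shepelyansky [1993]. We take $\beta>0$; the other sign follows by complex conjugation.

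### 2.2. Regimes of wave packet spreading

Let $\beta\to\infty$ in one of two regimes, each with its own time window $T$:
$$
\begin{aligned}
&\text{(I)}&&k\ne0\text{ fixed},&&T=\lfloor\exp(c\sqrt{\log\beta})\rfloor;\\
&\text{(II)}&&|k|=\beta^{-\kappa},&&T=\lfloor\beta^{b\kappa}\rfloor,\quad b>2,\ 0<\kappa\le\kappa_0(b).
\end{aligned}
$$
Set $q=D+5$, and fix $\nu>0$ and $C_0$. The initial state is a given packet $a$ with a weak perturbation,
$$
A_m(0)=a_m+\epsilon_mg_m,\qquad\|a\|=1,\qquad\sum|m|^4|a_m|^2\le C_0 .
$$
The $g_m$ are independent, with a common $C^1$ density supported in the unit disc. We require
$$
\sum_m(1+|m|^4)\epsilon_m^2\le\tfrac14,\qquad\epsilon_m\ge T^{-\nu}\ \text{ for }|m|_\infty\le T^q. \tag{6}
$$
For large $\nu$ this allows $\epsilon_m=\epsilon(1+|m|)^{-D-2}$ with any small $\epsilon>0$. It also allows finitely supported perturbations whose norm tends to zero. The packet $a$ may be a single site, or a box with any phases.

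**Theorem 1 (dephasing).** *There are $c>0$ and $\kappa_0(b)>0$ such that the following holds in both regimes, for large $\beta$ and uniformly in $\omega$ and $a$. Let $z$ and $\tilde z$ come from Eqs. (5) and (4), with the same initial state. Let $f$ be a function of $z(0),\dots,z(T)$ with $|f|\le1$, which is 1-Lipschitz for the distance $\max_t\|z(t)-z'(t)\|_1$. Then*
$$
|\mathbb Ef(z)-\mathbb Ef(\tilde z)|\le T^{-q}.
$$

**Theorem 2 (spreading).** *Under the same assumptions, let $t=t(\beta)\le T$ and $\ell^2=k^2t/2\to\infty$. Then, in probability, $\sum_mz_m(t)\delta_{m/\ell}$ converges weakly to the standard Gaussian measure, and*
$$
\frac{m_2(t)}{Dk^2t/2}\to1 .
$$
*Moreover, $P(t)\le C\ell^D$ with probability tending to one, and $\Pr\big(P(t)\le\varepsilon\ell^D\big)\le C\varepsilon$ for every $\varepsilon>0$.*

The participation number is thus comparable to the volume that the packet covers. In regime (II) the final width is of order $\beta^{\kappa(b/2-1)}$.

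Constants below may depend on the fixed parameters, but not on $\beta$, $\omega$ or $a$. Exponents in regime (II) do not depend on $\kappa$.

### 2.3. Reduction to a finite lattice

Let $L=T^q$. Restrict the initial state and the phases to $|m|_\infty\le L$, and impose periodic boundary conditions. This torus has $N=(2L+1)^D$ sites. Its solution, extended periodically, is a solution on $\mathbb Z^D$ with periodized phases.

Let $d(t)$ be the difference between the original and the periodic solution, in the norm $\sup_me^{-|m|_\infty}|\cdot_m|$. Both solutions are bounded by $3/2$. On that disc the nonlinear phase step has Lipschitz constant $C\beta$, and $K$ is bounded in the weighted norm. So
$$
d(0)\le3e^{-L},\qquad d(t+1)\le C\beta\,d(t)+Ce^{-L}.
$$
Since $T\log\beta=o(L)$, the solutions differ by at most $e^{-L/4}$ on $|m|_\infty\le L/2$ for $t\le T$.

Outside this box the original solution has squared norm $O(T^4L^{-4})$, by Eq. (3). By norm conservation the same is true on the torus. The two distributions $z(t)$ therefore differ by $O(T^{4-4q})$ in $\ell^1$. The argument applies to Eq. (4) as well, so it suffices to prove Theorem 1 on the torus, with error $o(T^{-q})$.

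From now on $K=(K_{mj})$ denotes the unitary kick on the torus. Set
$$
\Gamma=T^{qD+q+\nu+2}.
$$
For large $\beta$ we have $\Gamma\ge N$ and $\Gamma\ge T^{q+2}$. By Eq. (6), the density $p$ of the initial state on $\mathbb C^N$ satisfies
$$
\int|\nabla p|\le\Gamma . \tag{7}
$$
Condition (7) is preserved by translations and by unitary maps. Along any line, the maximum of $p$ is at most half its total variation. So if $B$ has such a density, then for every unit vector $e$,
$$
\Pr\big(|\langle e,B\rangle|\le\varepsilon\big)\le\varepsilon\Gamma. \tag{8}
$$

### 2.4. Degenerate kicks are rare

A kick converts changes of phase into changes of intensity, which the nonlinearity then amplifies. This fails if some change of phase $u^-$ before the kick simply reappears as a change of phase $u^+$ after it.

For a real pair $u=(u^-,u^+)\in\mathbb R^{2N}$ and a state $B\in\mathbb C^N$, define
$$
\mathcal M_Bu=K(u^-B)-u^+KB,\qquad\gamma(B)=\min\{\|\mathcal M_Bu\|:\ \max u-\min u=1\}.
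$$
Products are componentwise. We regard $\mathcal M_B$ as a real $2N\times2N$ matrix, which is linear in $B$ and annihilates constants. The function
$$
\Delta(B)=\min\Big\{\gamma(B),\ \min_j|B_j|,\ \min_m|(KB)_m|\Big\}
$$
is 1-Lipschitz and independent of the global phase of $B$.

**Lemma 1.** *Let $B$ be random, with $\|B\|\le3/2$ and a $C^1$ density satisfying Eq. (7). Then $\Pr(\Delta(B)\le5\rho)\le C/\Gamma$ for some $\rho\le\Gamma^{-4}$ that does not depend on the law of $B$. In regime (I), $\rho\ge e^{-C\log^2\Gamma}$. In regime (II), $\rho\ge\Gamma^{-C}$.*

The idea is that the near-null vectors of $\mathcal M_B$ almost form an algebra. An algebra containing a nonconstant function contains an indicator function, and that would split the lattice into two parts which the kick does not couple.

*Proof.* The amplitudes in $\Delta$ are handled by Eq. (8), so only $\gamma$ remains.

View the $2N$ entries of $u$ as the vertices of a graph. Join $u_j^-$ to $u_m^+$ when $m-j-(n_0,\dots,n_0)$ is one of $0,e_1,\dots,e_D$. This graph is connected, and $|K_{mj}|\ge c|k|$ on its edges by Eq. (2).

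*Step 1: regular states.* For $\eta>0$ put
$$
\Pi_\eta=\eta^2(\mathcal M^{\mathsf T}\mathcal M+\eta^2)^{-1},\qquad\Xi_\eta=\eta^{-1}\mathcal M\Pi_\eta .
$$
The singular value decomposition gives
$$
\|\Pi_\eta\|,\ \|\Xi_\eta\|\le1,\qquad\|\mathcal M\Pi_\eta u\|\le\|\mathcal Mu\|,\qquad\|u-\Pi_\eta u\|\le\frac{\|\mathcal Mu\|}{2\eta}. \tag{9}
$$
Each entry of $\Pi_\eta$ or $\Xi_\eta$ is a rational function of $B$, of degree at most $4N$, with values in $[-1,1]$. Its total variation along any line is therefore at most $8N$. Integrating along coordinate lines and using Eq. (7), each of its partial derivatives has mean modulus at most $4N\Gamma$.

The sum of these moduli over all entries and directions thus has mean at most $64\Gamma^5$. Call $B$ *$\eta$-regular* if this sum is at most $\Gamma^8$. Regularity fails with probability at most $64\Gamma^{-3}$.

*Step 2: products.* Suppose that $B$ is $\eta$-regular, $\|B\|\le2$, $\|u\|_\infty\le1$ and $\|\mathcal M_Bu\|\le\eta$. Put $\hat u=\Pi_\eta(B)u$, so that $\|\hat u\|_\infty\le2$. We claim that for all $w\in\mathbb R^{2N}$,
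$$
\|\mathcal M_B(\hat uw)\|\le\Gamma^9\big(\eta\|w\|_\infty+\|\mathcal M_Bw\|\big). \tag{10}
$$
Differentiate $\mathcal M_B\Pi_\eta(B)u=\eta\,\Xi_\eta(B)u$ in a unit direction $E\in\mathbb C^N$. This gives
$$
\mathcal TE+\mathcal M_B\dot u=\eta\,\dot\Xi_\eta u,\qquad\mathcal T=K\hat u^--\hat u^+K,
$$
where $\dot u$ is real, and $\|\dot u\|,\|\dot\Xi_\eta u\|\le\Gamma^8\sqrt{2N}$. Now pair with
$$
U=K(w^-B)=w^+KB+\mathcal M_Bw .
$$
The products $\langle w^-B,\dot u^-B\rangle$ and $\langle w^+KB,\dot u^+KB\rangle$ are real. Consequently
$$
\operatorname{Im}\langle U,\mathcal M_B\dot u\rangle=-\operatorname{Im}\langle\mathcal M_Bw,\dot u^+KB\rangle .
$$
It follows that
$$
|\operatorname{Im}\langle U,\mathcal TE\rangle|\le2\Gamma^8\sqrt{2N}\,\big(\eta\|w\|_\infty+\|\mathcal M_Bw\|\big).
$$
Since $\mathcal T$ is complex linear and $E$ is arbitrary, the same bound holds for $\|\mathcal T^*U\|$. The identity
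$$
K\mathcal T^*U=\mathcal M_B(\hat uw)-\hat u^+\mathcal M_Bw
$$
then proves Eq. (10). By induction,
$$
\|\mathcal M_B\hat u^n\|\le\Gamma^{10(n-1)}\eta\qquad(n\ge1). \tag{11}
$$

*Step 3: regime (I).* We sharpen a near-null vector into a vector of signs, using the cubic $\Phi(x)=(3x-x^3)/2$ familiar from density matrix purification [McWeeny, 1960]. Put
$$
\delta=\Gamma^{-13},\qquad n_*=\lceil40\log\Gamma\rceil,\qquad\eta_n=\Gamma^{33(n-n_*)}.
$$
Suppose that $B'$, with $\|B'\|\le2$, is $\eta_n$-regular for all $0\le n<n_*$. Suppose also that $v_0\in\mathbb R^{2N}$ has entries of modulus in $[1/(16N),1]$, and that $\|\mathcal M_{B'}v_0\|\le\delta\eta_0$. We claim that
$$
\|\mathcal M_{B'}\operatorname{sgn}v_0\|\le13\delta. \tag{12}
$$

Define $v_{n+1}=\Phi(\Pi_{\eta_n}(B')v_n)$. Inductively, Eq. (9) shows that the factor $\Pi_{\eta_n}$ changes each entry by at most $\delta$, so that $\|v_{n+1}\|_\infty\le1$. Equation (11) gives $\|\mathcal M_{B'}v_{n+1}\|\le\Gamma^{20}\eta_n=\delta\eta_{n+1}$.

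The entries keep their signs. An entry of modulus at most $1/2$ grows by a factor of at least $1.3$. An entry of modulus $1-x\ge1/2$ is replaced by one of modulus at least $1-\frac23(x+\delta)$. Hence $\|v_{n_*}-\operatorname{sgn}v_0\|_\infty\le3\delta$. Together with $\|\mathcal M_{B'}v_{n_*}\|\le\delta$, this proves Eq. (12).

Now set $\rho=\Gamma^{-4}\delta\eta_0$ and $\eta=\Gamma^3\rho$. Consider the $N+1$ states $B'=B$ and $B'=B+\Gamma^{-11}e_j$, where $e_j$ is the unit vector at site $j$. Apply Step 1 to these translates of $B$, and along the segments leading to them. Outside an event of probability $C/\Gamma$, every $B'$ is regular for all the $\eta_n$, and
$$
\|\Pi_\eta(B')-\Pi_\eta(B)\|\le\Gamma^{-3}.
$$

Assume that these conditions hold and that $\gamma(B)\le5\rho$. Take a minimizer, subtract the midpoint of the largest gap between its values, and divide by two. The resulting $u$ has entries of both signs, with moduli in $[1/(8N),1/2]$, and $\|\mathcal M_Bu\|\le3\rho$.

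For each $B'$, the vector $v_0=\Pi_\eta(B')u$ is within $\Gamma^{-2}$ of $u$ and satisfies $\|\mathcal M_{B'}v_0\|\le\eta\|u\|\le\delta\eta_0$. So Eq. (12) holds at all $N+1$ states, with the same sign vector $s=\operatorname{sgn}u$. Subtracting, we find
$$
|K_{mj}|\,|s_j^--s_m^+|\le\|\mathcal M_{e_j}s\|\le26\,\Gamma^{-2}\qquad\text{for all }m,j .
$$
Then $s$ is constant along every edge of a connected graph. This contradicts the presence of both signs, and proves the lemma in regime (I).

*Step 4: regime (II).* Here $n_0=0$, and $\Gamma$ is comparable to a fixed power of $1/|k|$. Fix an integer $r\ge1$ with $|k|^r\le\Gamma^{-4}$, and put
$$
R=(2r+1)^D,\qquad\rho=|k|^{r+1}\Gamma^{-12R},\qquad\eta=10\rho .
$$
Suppose that $B$ is $\eta$-regular and $\gamma(B)\le5\rho$. Take a minimizer $u$ with entries in $[0,1]$. By Eq. (9), $\hat u=\Pi_\eta u$ has oscillation at least $1/2$. Its largest jump across an edge, say between $\hat u_m^+$ and $\hat u_{j_0}^-$, is therefore at least $1/(4N)$. The vector
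$$
w=\frac{\hat u-\hat u_m^+}{\hat u_{j_0}^--\hat u_m^+}
$$
satisfies $w_m^+=0$, $w_{j_0}^-=1$ and $|w_j^-|\le2|j-m|_1+1$.

The values $w_j^-$ with $|j-m|_1\le r$ leave free a subinterval of $(0,1)$ of length at least $1/(R+1)$. Take a smooth step which rises from $0$ to $1$ across this subinterval. Interpolate it at these values and at $0$ by a polynomial $h$ of degree at most $R$. Newton's divided difference formula bounds the coefficients of $h$ by a constant $C_r$. So Eq. (11) gives
$$
\|\mathcal M_Bh(w)\|\le C_r\Gamma^{12R}\rho=C_r|k|^{r+1}.
$$

Component $m$ of this vector is $\sum_jK_{mj}h(w_j^-)B_j$. The terms with $|j-m|_1>r$ contribute at most $C_r|k|^{r+1}$, by the factorial decay of the Bessel functions. In the remaining terms $h$ is $0$ or $1$. Thus
$$
\Big|\sum_{j\in S}K_{mj}B_j\Big|\le C_r|k|^{r+1}
$$
for some set $S$ of sites within distance $r$ of $m$, with $j_0\in S$. There are at most $2^RN$ choices of $(m,S)$, and $|K_{mj_0}|\ge c|k|$. By Eq. (8), the total probability is at most $C_r\Gamma^2|k|^r\le C/\Gamma$. ∎

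### 2.5. Chaos and dephasing

Large $\beta$ is an anti-integrable limit [Aubry & Abramovici, 1990]. We transport the initial density along expanding directions, as in the method of standard pairs [Dolgopyat, 2004; Blumenthal *et al.*, 2018]. Instead of cutting the expanding manifolds into pieces, we integrate by parts along them.

Let $B(t)$ be the state just before a kick, so that $A(t+1)=KB(t)$ and $|B_m(t)|=|A_m(t)|$. Define $\tilde B(t)=e^{i\xi(t)}\tilde A(t)$ likewise. The squared norm $\mathcal S$ is conserved, and we only consider norms between $1/4$ and $2$. Up to its global phase, $B$ is described by
$$
x_j=\arg B_j-\arg B_0,\qquad y_j=|B_j|^2\qquad(j\ne0).
$$
One step of Eq. (5) reads
$$
x\mapsto X(x,y)+\text{const}+\beta W(x,y),\qquad y\mapsto Y(x,y). \tag{13}
$$
Here $(X,Y)$ is the kick, $W=V\circ Y$, and $V_j(y)=y_j^{\sigma/2}-(\mathcal S-\sum_ly_l)^{\sigma/2}$. Only the additive constant depends on $\omega$.

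Put $\Theta=(\Gamma/\rho)^C$, with $C$ large. Where $\Delta(B)>\rho$, the first two derivatives of $X$, $Y$, $W$ and of the coordinate changes are bounded by $\Theta$. We claim that also
$$
\|(\partial_xW)^{-1}\|\le\Theta. \tag{14}
$$
The derivative $V'$ is a positive diagonal matrix plus a positive rank-one matrix, so its inverse is bounded by a power of $1/\rho$. To treat $\partial_xY$, change the phases by $v$, with $v_0=0$. Write $K(vB)=(u^++iw)KB$ with $u^+$ and $w$ real. The intensities after the kick change by $-2w|KB|^2$, while
$$
\|wKB\|=\|\mathcal M_B(v,u^+)\|\ge\rho\|v\|_\infty .
$$
These changes of intensity have zero sum, so omitting site $0$ costs at most a factor $1+\sqrt N$. This proves Eq. (14).

We now fix the constants in the two regimes. By Lemma 1, $\log\Theta\le C\log^2T$ in regime (I), and $\Theta\le|k|^{-C}$ in regime (II). So for small $c$ and $\kappa_0$,
$$
\lambda:=\beta^{-1/2}\le\Theta^{-10}.
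$$

Foliate the initial states into *leaves*, on which the phases of $A(0)$ and $\mathcal S$ are fixed. Each leaf is parametrized by $y(0)$, and Lebesgue measure induces the measure $dy(0)$ on it. Let $\Omega_t$ be the open set where $\min_j|A_j(0)|>\rho$ and $\Delta(B(s))>\rho$ for all $s<t$.

**Lemma 2.** *On $\Omega_t$, the phases $x(t)$ are local coordinates on each leaf. With derivatives taken along the leaf,*
$$
\Big\|\frac{\partial x(s)}{\partial x(t)}\Big\|\le\lambda\ \ (s<t),\qquad\Big\|\frac{\partial y(s)}{\partial x(t)}\Big\|\le\lambda\ \ (s\le t),
$$
$$
\Big\|\frac{\partial^2y(t)}{\partial x(t)^2}\Big\|\le1,\qquad\Big\|\nabla_{x(t)}\log\Big|\det\frac{\partial y(0)}{\partial x(t)}\Big|\,\Big\|\le\lambda .
$$

In particular, all $N-1$ directions along the leaf expand by at least $\sqrt\beta$ per kick.

*Proof.* Assume the claim at time $t$, and regard $X$, $Y$, $W$ as functions of $x=x(t)$ along the leaf. Their first two derivatives are at most $3\Theta$. By Eq. (14) and $\Theta^2\lambda\le1/2$, we have $\|(W')^{-1}\|\le2\Theta$.

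The map $x(t)\mapsto x(t+1)$ has derivative $X'+\beta W'$, and second derivative at most $6\beta\Theta$. So it has a local inverse $H$ with
$$
\|H'\|\le4\Theta/\beta,\qquad\|H''\|\le6\beta\Theta\|H'\|^3,\qquad\big\|\nabla\log|\det H'|\big\|\le6N\beta\Theta\|H'\|^2 .
$$
Each of these three bounds is at most $C\Theta^4/\beta\le C\Theta^{-6}\lambda$. Since $y(t+1)=Y\circ H$, the chain rule gives all four estimates at time $t+1$.

The case $t=0$ is the same computation for the map $y(0)\mapsto x(0)$. There $X$ is constant, $Y$ is the identity and $W=V$. ∎

*Proof of Theorem 1.* By mollification, choose a smooth function $0\le\varphi\le1$ that is independent of the global phase and has $|\nabla\varphi|\le1/\rho$. It equals $0$ where $\Delta\le2\rho$, and $1$ where $\Delta\ge5\rho$. Choose $\varphi_0$ in the same way, with $\min_j|A_j|$ in place of $\Delta$. The cutoffs
$$
\chi_t=\varphi_0(A(0))\prod_{s<t}\varphi(B(s))
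$$
decrease with $t$, and $\chi_tp$ has compact support in $\Omega_t$.

Call a $C^1$ function $F(B(0),\dots,B(t))$ *admissible* if it does not depend on the global phase of any argument. Let $\|F\|_*$ be the sum of the suprema of $F$ and of its derivative, where increments are measured by $\max_s\|\delta B(s)\|$.

*One kick.* Let $t\le T$, and consider the vector field $Z=\partial/\partial x_j(t)$ along the leaves in $\Omega_t$. Lemma 2 gives
$$
|\operatorname{div}Z|\le\lambda,\qquad\|Z\|\le\Theta\lambda,\qquad|Z\chi_t|\le\Theta^3\lambda .
$$
For admissible $h$, integration by parts and Eq. (7) give
$$
|\mathbb E[\chi_tZh]|=\Big|\int h\operatorname{div}(\chi_tpZ)\Big|\le3\Theta^3\lambda\sup|h| .
$$
Let $\partial_jh$ be the derivative of $h$ with respect to the phase of $B_j(t)$ alone. Along $Z$, the other phases $x_l(t)$ are fixed and all remaining coordinates move at speed at most $\lambda$. So $|Zh-\partial_jh|\le\Theta\lambda\|h\|_*$, and
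$$
|\mathbb E[\chi_t\,\partial_jh]|\le4\Theta^3\lambda\|h\|_*. \tag{15}
$$

Let $\bar F$ be the average of $F$ over all phases of its last argument. Averaging over one phase $j\neq0$ at a time writes $F-\bar F=\sum_jF^{(j)}$, where $F^{(j)}$ has zero mean in phase $j$. If $R_j^\theta$ rotates that phase by $\theta$, then
$$
F^{(j)}=\partial_jh_j,\qquad h_j=\frac1{2\pi}\int_0^{2\pi}\theta\,F^{(j)}\circ R_j^\theta\,d\theta,\qquad\|h_j\|_*\le2\pi\|F\|_* .
$$
Hence Eq. (15) gives
$$
|\mathbb E[\chi_t(F-\bar F)]|\le C\Theta^4\lambda\|F\|_*. \tag{16}
$$

*Many kicks.* We replace the kicks one at a time, as in Lindeberg's method. Let $F\ge0$ be admissible. For $s\le t$, let $F_s(B(0),\dots,B(s))$ be its expectation when the states after time $s$ are generated by Eq. (4).

Those steps are unitary and linear, so $F_s$ is admissible and $\|F_s\|_*\le\|F\|_*$. The state $B(s)$ differs from $KB(s-1)$ only by phases. Thus $\bar F_s=F_{s-1}$ along true trajectories, and $\mathbb E\bar F_0=\mathbb EF(\tilde B)$. Using Eq. (16) and $\chi_s\le\chi_{s-1}$ for $s=t,t-1,\dots$, we obtain
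$$
\mathbb E[\chi_tF(B)]\le\mathbb EF(\tilde B)+\Theta^{-4}\|F\|_*. \tag{17}
$$

*Removing the cutoff.* Given the phases $\xi$, the state $\tilde B(t)$ is a unitary image of $A(0)$, so Lemma 1 applies to it. Taking $F=1-\varphi(B(t))$ in Eq. (17) gives
$$
\mathbb E[\chi_t-\chi_{t+1}]\le C/\Gamma+\Theta^{-3}.
$$
Lemma 1 also gives $\mathbb E[1-\chi_0]\le C/\Gamma$. Therefore $\mathbb E[1-\chi_T]=O(T^{-q-1})$.

Finally, by mollification we may assume that $f$ is smooth. Then $F=(1\pm f)/2$ is admissible, with $0\le F\le1$ and $\|F\|_*\le C$. Equation (17) for both signs yields
$$
|\mathbb Ef(z)-\mathbb Ef(\tilde z)|=O(T^{-q-1})
$$
on the torus. With Sec. 2.3, this proves the theorem. ∎

*Proof of Theorem 2.* Integrals of bounded continuous functions against the rescaled profile are Lipschitz functions of $z$. So Theorem 1 transfers the weak convergence in Proposition 1(b).

By Eq. (3), restricting the first and second moments to $|m|\le T^2$ changes them by $O(1)$. The restricted moments have Lipschitz constant at most $T^4$. Since $q>4$, their convergence transfers too, and $m_2/\ell^2\to D$ in probability.

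Chebyshev's inequality puts three quarters of the distribution on at most $C(1+m_2)^{D/2}$ sites. Hence $P\le C(1+m_2)^{D/2}$, which gives the upper bound on $P$. For the lower bound, $1/P$ is bounded and 2-Lipschitz. Proposition 1(a) and Theorem 1 give
$$
\mathbb E[1/P]\le C\ell^{-D}+2T^{-q}\le C'\ell^{-D},
$$
and Markov's inequality finishes the proof. ∎

### 2.6. Generalization to the Gross-Pitaevskii rotor

For $D=1$ and $\sigma=2$, the map (5) was introduced as a substitute for
$$
i\partial_t\psi=-\tfrac12\partial_\theta^2\psi-\tilde\beta|\psi|^2\psi+k\cos\theta\,\psi\sum_j\delta(t-j\tau). \tag{18}
$$

**Corollary.** *Theorem 2 holds for the Fourier coefficients of Eq. (18), with $t$ counting the kicks and $\beta=|\tilde\beta|\tau/2\pi$, provided $|\tilde\beta|$ is sufficiently small depending on $\beta$.*

*Proof.* Write $\psi=(2\pi)^{-1/2}\sum A_ne^{in\theta}$. Between kicks, $b_n=e^{in^2t/2}A_n$ obeys
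$$
\dot b_n=\frac{i\tilde\beta}{2\pi}\sum_{j,l}b_j\,\bar b_{j+l-n}\,b_l\,e^{i(n-j)(n-l)t}.
$$
The resonant terms sum to $\frac{i\tilde\beta}{2\pi}(2\|b\|^2-|b_n|^2)b_n$. Over one period they produce the nonlinear phase in Eq. (5), up to its sign and a global phase. All other terms oscillate with frequency at least $1$.

Work in the convolution algebra with norm $\sum(1+|n|)|b_n|$. The initial state and the kick are bounded in it, and the resonant flow preserves this norm. One integration by parts and Gronwall's inequality bound the effect of the oscillating terms over $T$ periods by $C(\beta)|\tilde\beta|$. This norm controls the profile, $m_2$ and $1/P$. Since Theorem 2 is uniform in $\omega_m=-\tau m^2/2$, the claim follows. ∎

## 3. Outlook

For the strongly nonlinear kicked rotor, the passage from chaos to dephasing to spreading is now a theorem about typical initial states. The packet outgrows any fixed localization length as $\beta$ increases, and the static phases play no role in its spreading law.

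The time window is probably far from optimal. At fixed $k$ its length is set by Lemma 1, and a bound $\rho\ge\Gamma^{-C}$ there would extend it to a power of $\beta$. Heuristically, normal diffusion should last until the nonlinear phase $\beta\ell^{-D\sigma/2}$ drops to order one. The strong and weak chaos laws of Bodyfelt *et al.* [2011] concern the times beyond that point, which our method does not reach.

Two other questions remain open here. We need a perturbation on every site that the packet can reach, and it would be desirable to do without it. We also rely on kicks, so the autonomous chains of that review require a different mechanism.
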